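\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\z}{\mathbf{Z}}
\newcommand{\F}{\mathrm{(F)}}
\newcommand{\CI}{\mathrm{(CI)}}
\newcommand{\Fp}{\mathrm{(F')}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Camina pairs and central idempotents]{Camina pairs, homogeneous induction and central idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a nontrivial proper subgroup of a finite group $G$. A theorem of Quan and Tong-Viet says that the nontrivial irreducible characters of $H$ all induce homogeneously to $G$ exactly when each coset $xH\neq H$ lies in a single conjugacy class. We give a short proof, by showing that the two conditions express one containment in the group algebra in terms of the two standard bases of its center. We also give short proofs, with stronger conclusions, of their theorems on cosets contained in a class and its inverse and on cosets consisting of elements of odd order.
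\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group with a normal subgroup $H$ such that $1<H<G$. One calls $(G,H)$ a \emph{Camina pair} when each coset of $H$, other than $H$ itself, is contained in a conjugacy class of $G$. These pairs originate in Camina's study \cite{Camina} of Frobenius groups, and they can be recognized by their characters. Chillag and Macdonald \cite{CM} described them through the zeros of irreducible characters, while Kuisch and van der Waall \cite{KW} described them through induction. A character of $H$ induces \emph{homogeneously} to $G$ if the induced character is a multiple of one irreducible character. By \cite[Lemma 2.1]{KW}, the following conditions on a normal subgroup $H$ are equivalent.

\smallskip
\noindent
$\CI$: $1<H<G$, and each $\theta\in\Irr(H)\setminus\{1_H\}$ induces homogeneously to $G$.

\smallskip
\noindent
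$\F$: $1<H<G$, and $xH\subseteq x^G$ whenever $x\in G\setminus H$.

\smallskip
Both conditions make sense for an arbitrary subgroup, and Quan and Tong-Viet \cite[Theorem 1]{QT} proved that they remain equivalent. Our main purpose is to give a simple proof of their result.

\begin{theorem}\label{thm1}
For any finite group $G$ and any subgroup $H$ with $1<H<G$, conditions $\CI$ and $\F$ are equivalent.
\end{theorem}

The only earlier proof we know is that of \cite{QT}. It quotes the normal case from \cite{KW}. In the remaining case it shows, under each condition separately, that the normal closure $N$ of $H$ is nilpotent, that $H\unlhd N$, and that $(G,N)$ is a Camina pair; it then applies Clifford theory to $H\unlhd N\unlhd G$. This requires the structure theorems of \cite{Camina} and \cite{KW}, a normal $p$-complement theorem for Camina pairs, and Thompson's theorem \cite{Thompson} on Frobenius kernels.

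Our proof uses only Frobenius reciprocity and the basic properties of central idempotents, and it treats normal and non-normal subgroups together. We consider the containment
\begin{equation}\label{eq:main}
\z(\CC G)\,u\subseteq \CC H,\qquad\text{where}\quad u=1-\frac{1}{|H|}\sum_{h\in H}h.
\end{equation}
Testing it on the primitive idempotents of $\z(\CC G)$ gives $\CI$, and testing it on the class sums gives $\F$. The element $\sum_{h\in H}h$ already appears in the proof of \cite[Proposition 3.4]{QT}, where it is used as a central element of $\CC N$ once $H\unlhd N$ is known. A different reformulation of $\CI$, in terms of the permutation character $(1_H)^G$, is due to Ren, Lu and Li; see the account in \cite[Section 2]{QT}.

\smallskip
Two further theorems of \cite{QT} also have short proofs, which are independent of the proof of Theorem \ref{thm1}. The first concerns a weakening of $\F$ that Akhlaghi and Beltr\'an had considered for normal subgroups (see \cite[Section 1]{QT}).

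\smallskip
\noindent
$\Fp$: $1<H<G$, and $xH\subseteq x^G\cup (x^{-1})^G$ whenever $x\in G\setminus H$.

\begin{theorem}\label{thm2}
Let $H$ be a non-normal subgroup of a finite group $G$, with normal closure $N$. If $\Fp$ holds for $(G,H)$, then it holds for $(G,N)$, and $N$ is a $p$-group for some prime $p$.
\end{theorem}

In \cite[Theorem 2]{QT} the last conclusion is that $N$ is nilpotent. Our argument needs nothing beyond Sylow theory. The second result concerns orders of elements, and builds on the work of Guralnick and Navarro \cite{GN} on cosets of normal subgroups.

\begin{theorem}\label{thm3}
Let $H$ be a proper subgroup of a finite group $G$, with normal closure $N$. Assume that each coset $xH\neq H$ containing an element of odd order consists of such elements. Then $O^2(H)=O^2(G)$, or $N$ is solvable.
\end{theorem}

The first alternative says that $O^2(H)$ is normal in $G$ with $2$-power index. Thus Theorem \ref{thm3} contains \cite[Theorem 3]{QT}, whose second alternative is that $H$ is solvable. As in \cite{QT}, the proof relies on \cite[Theorem B]{GN} and the odd order theorem.

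\medskip
\noindent
\textbf{Notation.} Characters are complex, and our conventions for them are those of \cite{Isaacs}. In particular, $\theta^G$ is an induced character, $\chi_H$ is a restriction, and $[\ ,\ ]$ is the inner product. The conjugacy class of $x$ is $x^G$, and a \emph{normal subset} is a union of classes. We regard $\CC H$ as a subalgebra of $\CC G$, and put $\widehat{K}=\sum_{k\in K}k$ for $K\subseteq G$. The center of a group or algebra $A$ is $\z(A)$. Finally, $O^2(G)$ is the smallest normal subgroup of $2$-power index in $G$; it is generated by the elements of odd order.

\section{Preliminaries}\label{s:prelim}

We recall some standard facts from \cite[Chapters 1 and 2]{Isaacs}. For a finite group $G$, the algebra $\CC G$ is semisimple, and its center has two natural bases. One consists of the class sums $\widehat{K}$. The other consists of the elements
\[
e_\chi=\frac{\chi(1)}{|G|}\sum_{g\in G}\chi(g^{-1})g,\qquad \chi\in\Irr(G),
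\]
which are pairwise orthogonal idempotents with sum $1$. Each $e_\chi$ is primitive in $\z(\CC G)$: it is not a sum of two or more nonzero orthogonal central idempotents. On any $\CC G$-module, $e_\chi$ acts as the projection onto the $\chi$-homogeneous component. For a subgroup $H$, the same facts apply to the elements $e_\theta\in\CC H$ with $\theta\in\Irr(H)$.

\begin{lem}\label{lem:idem}
Let $H$ be a subgroup of a finite group $G$ and let $\theta\in\Irr(H)$. Then $\theta$ induces homogeneously to $G$ if and only if $e_\chi e_\theta\in\CC H$ for all $\chi\in\Irr(G)$.
\end{lem}

\begin{proof}
Since the $e_\chi$ are central in $\CC G$, the terms of the sum
\[
e_\theta=\sum_{\chi\in\Irr(G)}e_\chi e_\theta
\]
are pairwise orthogonal idempotents that commute with $H$. The term $e_\chi e_\theta$ acts as $e_\theta$ on the simple $\CC G$-module affording $\chi$, and as zero on the other simple modules. It is therefore nonzero exactly when $[\chi_H,\theta]\neq 0$. By Frobenius reciprocity, $\theta$ induces homogeneously if and only if just one term is nonzero.

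If just one term is nonzero, then it equals $e_\theta$, so all the terms lie in $\CC H$. Conversely, if all the terms lie in $\CC H$, then they lie in $\z(\CC H)$. As $e_\theta$ is primitive there, just one of them is nonzero.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
The element $u$ of \eqref{eq:main} satisfies
\[
u=1-e_{1_H}=\sum_{1_H\neq\theta\in\Irr(H)}e_\theta,\qquad\text{and}\qquad ue_\theta=e_\theta\quad\text{for }\theta\neq 1_H.
\]
So, for $\chi\in\Irr(G)$, we have $e_\chi u\in\CC H$ if and only if $e_\chi e_\theta\in\CC H$ for all $\theta\neq 1_H$. Since the $e_\chi$ span $\z(\CC G)$, Lemma \ref{lem:idem} shows that \eqref{eq:main} is equivalent to $\CI$.

The class sums also span $\z(\CC G)$. Hence \eqref{eq:main} holds if and only if each $x\in G\setminus H$ has coefficient zero in $\widehat{K}u$ for every conjugacy class $K$ of $G$. This coefficient is
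\[
|K\cap\{x\}|-\frac{|K\cap xH|}{|H|},
\]
which vanishes for every $K$ precisely when $xH\subseteq x^G$. Thus \eqref{eq:main} is also equivalent to $\F$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:inverse}

Theorems \ref{thm2} and \ref{thm3} both rest on the next lemma. The first half of its proof was suggested by the behavior of overlapping modules in Gallai's decomposition of graphs \cite{Gallai}, applied to a Cayley graph. The second half adapts the argument of \cite[Lemmas 2.9 and 4.3]{QT}. We say that a set $S$ \emph{splits} a set $X$ if both $X\cap S$ and $X\setminus S$ are nonempty.

\begin{lem}\label{lem:split}
Let $H$ be a non-normal subgroup of a finite group $G$, with normal closure $N$ and core $C=\bigcap_{g\in G}H^g$. Let $S$ be a normal subset of $G$ that splits no coset $xH\neq H$. Then $S$ splits neither $N\setminus C$ nor any coset $xN\neq N$.
\end{lem}

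\begin{proof}
Write $a\sim b$ if $S$ contains both or neither of $a$ and $b$. Let $G$ act on the cosets of $H$. Each point stabilizer $G_\alpha$ is conjugate to $H$, so $x\sim xy$ whenever $x\notin G_\alpha$ and $y\in G_\alpha$. Let $U=\bigl(\bigcup_{g\in G}H^g\bigr)\setminus C$, the set of elements that fix some point and move some point.

Take $a,b\in U$, labeled so that $a$ has at most as many fixed points as $b$. By transitivity, after replacing $a$ by a conjugate we may assume that $a$ fixes a point $\alpha$ moved by $b$. Comparing numbers of fixed points, we see that $b$ fixes a point $\beta$ moved by $a$. Using $G_\beta$, the conjugacy of $ab$ and $ba$, and $G_\alpha$ in turn, we obtain
\[
a\sim ab\sim ba\sim b.
\]
So $S$ does not split $U$. Replacing $S$ by its complement if necessary, assume that $S\cap U=\emptyset$.

The normal subset $T=S\setminus C$ now equals $S\setminus H$, and is therefore a union of left cosets of $H$. Thus $\{g\in G: Tg=T\}$ is a normal subgroup containing $H$, and hence $N$. It follows that $T$ is a union of cosets of $N$, and $T\cap N=\emptyset$ because $1\notin T$. Since $S$ and $T$ agree outside $C$, both assertions follow.
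\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $C$ be the core of $H$, so that $C<H<N$. The sets $x^G\cup(x^{-1})^G$ partition $G$, and by $\Fp$ each satisfies the hypothesis of Lemma \ref{lem:split}. Consequently
\begin{equation}\label{eq:cosets}
xN\subseteq x^G\cup(x^{-1})^G\qquad\text{for all }x\in G\setminus N,
\end{equation}
and $N\setminus C=a^G\cup(a^{-1})^G$ for every $a\in N\setminus C$. We may choose $a$ to be a $p$-element for some prime $p$. Then $N\setminus C$ consists of $p$-elements, so $|N:C|=p^n$, and $n\geq 2$ as $C<H<N$. The class of $aC$ in $G/C$ has size $p^n-1$ or $(p^n-1)/2$. This size exceeds $1$ and is prime to $p$, so some prime $r\neq p$ divides $|G:C|$, and therefore divides $|G:N|$. In particular $N<G$, and $\Fp$ holds for $(G,N)$ by \eqref{eq:cosets}.

Suppose that $N$ is not a $p$-group. Choose a prime divisor $q\neq p$ of $|N|$, taking $q=r$ if $r$ divides $|N|$. Let $Q$ be a Sylow $q$-subgroup of $N$, let $M=\mathbf{N}_G(Q)$, and let $P$ be a Sylow $p$-subgroup of $M\cap N$. As $Q\leq C$, the Frattini argument gives $G=CM$. Hence $N=C(M\cap N)=CP$, and there exists $b\in P\setminus C$. If $v\in Q$ commutes with $b$, then $v=1$, because $bv\in N\setminus C$ is a $p$-element. Thus $\mathbf{C}_Q(P)=1$.

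The Frattini argument for $M\cap N\unlhd M$ gives $G=N\mathbf{N}_M(P)$, so $\mathbf{N}_M(P)$ contains an element $x$ of order $r$. If $x\in N$, then $q=r$ and $x$ lies in the normal Sylow subgroup $Q$ of $M\cap N$. But then $[x,P]\leq Q\cap P=1$, contrary to $\mathbf{C}_Q(P)=1$. Hence $x\notin N$, and by \eqref{eq:cosets} all elements of $N\la x\ra\setminus N$ have order $r$.

We finish with the classical argument for a partitioned group acting on an abelian group. Put $L=P\la x\ra\leq M$ and take $1\neq v\in\z(Q)$. The $L$-conjugates of $v$ lie in $\z(Q)$, so they commute. For $y\in L\setminus P$, both $y$ and $vy^{-1}$ have order $r$, whence
\[
v\,v^{y}\cdots v^{y^{r-1}}=(vy^{-1})^r=1.
\]
The set $L\setminus P$ is a disjoint union of $|P|$ sets of the form $\la y\ra\setminus\{1\}$. Therefore
\[
\prod_{g\in L}v^g=v^{-|P|}\prod_{g\in P}v^g.
\]
Both products lie in $\mathbf{C}_Q(P)=1$. So $v^{|P|}=1$, which is impossible for a nontrivial $q$-element.
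\end{proof}

\begin{rem}
If $H$ is not normal and $\F$ holds, then Lemma \ref{lem:split} applies to each conjugacy class, and shows that $N\setminus C$ is a single class. Classes of this form are studied by Lewis, Morotti, Pacifici, Sanus and Tong-Viet \cite{LMPST}, who observe in particular that their elements have prime power order.
\end{rem}

\section{Orders of elements in cosets}\label{s:orders}

Here we use two deep results, neither of which is needed in the previous sections. One is the theorem of Feit and Thompson \cite{FT} that groups of odd order are solvable. The other is the following theorem of Guralnick and Navarro, which depends on the classification of finite simple groups.

\begin{thm}\emph{(\cite[Theorem B(c)]{GN}).}\label{thm:GN}
Let $C$ be a normal subgroup of a finite group $G$. If some coset of $C$ in $G$ consists of elements of odd order, then $C$ is solvable.
\end{thm}

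\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $S$ be the set of elements of odd order in $G$. If $S\subseteq H$, then $O^2(H)=\la S\ra=O^2(G)$. Otherwise choose $x\in S\setminus H$, and let $C$ be the core of $H$. Then $xC\subseteq xH\subseteq S$, so $C$ is solvable by Theorem \ref{thm:GN}. If $H\unlhd G$, then $N=C$ and we are done.

If $H$ is not normal, then Lemma \ref{lem:split} applies to $S$, so $N\setminus C$ is contained in $S$ or disjoint from it. In the first case $N/C$ has odd order. In the second, $C$ contains all elements of odd order in $N$, so $N/C$ is a $2$-group. Either way $N/C$ is solvable, and hence so is $N$.
\end{proof}

\end{document}
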